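\documentclass[12pt]{amsproc}
\usepackage[english]{babel}
\usepackage{amssymb}
\newtheorem*{tm}{Theorem}
\newtheorem*{tmP}{Pontrjagin Theorem}
\newtheorem{lem}{Lemma}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\col}[2]{\begin{pmatrix}#1\\#2\end{pmatrix}}

\title[A short proof of Shkalikov's theorem]{A short proof of Shkalikov's
theorem on invariant subspaces of dissipative operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A short proof is given of A.~A.~Shkalikov's theorem on maximal nonnegative
invariant subspaces of dissipative operator matrices in a Krein space,
including the boundedness of the restriction and the location of its
spectrum. The subspace is obtained from one linear equation, solved by a
Neumann series, and one passage to the limit. The spectrum is located by
the scalar Hurwitz theorem. The proof uses no topological fixed point
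principle, no Riesz projectors and no earlier invariant subspace theorem.
\end{abstract}
\maketitle

\section{Introduction}
Let \(\mathcal H=\mathcal H^+\oplus\mathcal H^-\) be an orthogonal
decomposition of a separable Hilbert space, with orthoprojectors \(P_\pm\).
The operator \(J=P_+-P_-\) defines the indefinite product \([u,v]=(Ju,v)\)
of the \emph{Krein space} \(\{\mathcal H,J\}\). Either summand may have
finite dimension. A subspace is \emph{nonnegative} if \([u,u]\geqslant0\)
on it, and \emph{maximal nonnegative} if, in addition, no larger subspace
has this property. The graph of a contraction from \(\mathcal H^+\) to
\(\mathcal H^-\) is maximal nonnegative, because any larger subspace
contains a nonzero vector of \(\mathcal H^-\).

A densely defined operator \(B\) is \emph{dissipative} in \(\mathcal H\) if
\(\Im(Bu,u)\geqslant0\) on its domain \(\mathcal D(B)\), and \emph{maximal
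dissipative} if it also has no proper dissipative extension. We recall the
standard facts (see \cite[Ch.~V, \S\,3]{Kato}). A dissipative operator is
closable, its closure is dissipative, and
\begin{equation}\label{eq:diss}
 \|(B+it)u\|\geqslant t\|u\|,\qquad
 \|(B+it)u\|\geqslant\|(B-it)u\|\qquad(t>0).
\end{equation}
The closure \(\overline B\) is maximal dissipative exactly when \(B+it\) has
dense range, and then \(\overline B+it\) is invertible. Throughout,
``invertible'' means having a bounded, everywhere defined inverse. An
operator \(A\) is \emph{(maximal) dissipative in} \(\{\mathcal H,J\}\) if
\(JA\) is so in \(\mathcal H\).

When \(\mathcal D(A)=\mathcal D^+\oplus\mathcal D^-\) with
\(\mathcal D^\pm\subset\mathcal H^\pm\), we write
\[
 A=\begin{pmatrix}A_{11}&A_{12}\\A_{21}&A_{22}\end{pmatrix},
\]
and we use the same indices for other operators in \(\mathcal H\). The open
upper half-plane is denoted by \(\mathbb C^+\), and the spectral radius by
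\(r(\cdot)\).

The subject goes back to the following result \cite{P}.

\begin{tmP}
If \(JA\) is self-adjoint and \(\dim\mathcal H^+<\infty\), then \(A\) has a
maximal nonnegative invariant subspace on which its spectrum is contained
in \(\overline{\mathbb C^+}\).
\end{tmP}

Langer \cite{L} and Krein \cite{K} replaced finite dimension by compactness
of an off-diagonal entry. Krein's method rests on the Schauder--Tikhonov
fixed point theorem. Maximal dissipative operators were treated by Krein
and Langer \cite{KL} and by Azizov \cite{A} when
\(\dim\mathcal H^+<\infty\). Later Azizov, building on \cite{AK}, treated
them in Krein spaces under a compactness assumption and the condition
\(\mathcal D(A)\supset\mathcal H^+\); see \cite{AI}. Shkalikov \cite{S1}
removed the last condition. Further results in this direction are in
\cite{S2,S3,AG}.

The proof in \cite{S1} approximates \(A\) by uniformly dissipative
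operators in spaces with finite-dimensional positive part, estimates their
Riesz projectors, and passes to the limit twice in a Riccati equation. The
shortest proof known to us is that of \cite{S2,S3}, which also covers
unbounded transfer functions, not considered here. It avoids the projector
estimates by quoting the Krein--Langer--Azizov theorem. It retains both
limits, and locates the spectrum by the theory of holomorphic Fredholm
operator functions. For bounded \(A\) there is an elementary proof by
Lomonosov, presented in full in \cite{KST}. It also uses two
approximations, together with a resolvent integral, and does not address
the spectrum of the restriction.

\section{Main result}
Our aim is a simpler proof of the main theorem of \cite{S1}, which reads as
follows.

\begin{tm}
Suppose that \(A\) is dissipative in \(\{\mathcal H,J\}\) and has dense
domain \(\mathcal D^+\oplus\mathcal D^-\). Assume that
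\begin{itemize}
\item[(i)] \(-A_{22}\) is maximal dissipative in \(\mathcal H^-\), so that
\(R(\mu)=(A_{22}-\mu)^{-1}\) exists for \(\mu\in\mathbb C^+\),
\end{itemize}
and that each of the following holds at some point \(\mu\in\mathbb C^+\):
\begin{itemize}
\item[(ii)] \(F(\mu)=R(\mu)A_{21}\) is bounded on \(\mathcal D^+\);
\item[(iii)] \(G(\mu)=A_{12}R(\mu)\) is compact;
\item[(iv)] \(S(\mu)=A_{11}-A_{12}R(\mu)A_{21}\) is bounded on
\(\mathcal D^+\).
\end{itemize}
Then \(\overline A\) is maximal dissipative in \(\{\mathcal H,J\}\) and has
a maximal nonnegative invariant subspace
\(\mathcal L\subset\mathcal D(\overline A)\) such that
\(\overline A|_{\mathcal L}\) is bounded and its spectrum is contained in
\(\overline{\mathbb C^+}\).
\end{tm}

Two remarks precede the proof. First, conditions (ii)--(iv) then hold at
every point of \(\mathbb C^+\), since the resolvent identity gives
\begin{gather*}
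 F(\lambda)=\bigl(1+(\lambda-\mu)R(\lambda)\bigr)F(\mu),\qquad
 G(\lambda)=G(\mu)\bigl(1+(\lambda-\mu)R(\lambda)\bigr),\\
 S(\lambda)=S(\mu)-(\lambda-\mu)G(\lambda)F(\mu).
\end{gather*}

The second remark concerns the method and its sources. We work with the
ordinary Cayley transform \(W\) of \(JA\), a Hilbert space contraction. It
corresponds to the classical Potapov--Ginzburg transform of the Cayley
transform of \(A\) (see \cite{AI}), but we need no theory of these
transforms. The simplification comes from Lemma~\ref{lem:key}: once \(W\)
is multiplied by a number less than one, the quadratic invariance equation
is solved by a \emph{linear} problem for square-summable sequences. This
adapts the Lyapunov--Perron description of a stable subspace by decaying
trajectories. Lemma~\ref{lem:G} and the identity behind
Lemma~\ref{lem:W} are Shkalikov's \cite{S1,S2}, and are proved again here.
Lemma~\ref{lem:spec} is in the spirit of collectively compact approximation
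\cite{An}, and its determinant is of Weinstein--Aronszajn type
\cite[Ch.~IV, \S\,6]{Kato}. We have not been able to consult \cite{AG}, and
claim no novelty for the reduction to a bounded operator.

\section{Preliminary propositions}
In the first two lemmas \(A\) satisfies the assumptions of the Theorem. The
other two deal only with bounded operators.

\begin{lem}\label{lem:G}
\(\|G(it)\|\to0\) as \(t\to+\infty\).
\end{lem}
\begin{proof}
For \(t\geqslant1\) put \(N_t=1+i(t-1)R(it)\). Then \(R(it)=R(i)N_t\) and
\(G(it)=G(i)N_t\). Since \(\|R(it)\|\leqslant1/t\), we have
\(\|N_t\|\leqslant2\) and \(\|N_t^*R(i)^*\|\to0\). The range of \(R(i)^*\)
is dense because \(R(i)\) is injective, so \(N_t^*\to0\) strongly. As
\(G(i)^*\) is compact, \(\|G(it)\|=\|N_t^*G(i)^*\|\to0\).
\end{proof}

From now on fix \(t>0\) such that \(G=G(it)\) satisfies \(\|G\|<1/2\), and
let \(S\) be the bounded closure of \(S(it)\).

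\begin{lem}\label{lem:W}
The operator \(J\overline A\) is maximal dissipative in \(\mathcal H\). Its
Cayley transform
\[
 W=(J\overline A-it)(J\overline A+it)^{-1}=1-2it(J\overline A+it)^{-1}
\]
is a contraction with
\begin{equation}\label{eq:row}
 W_{11}=1-E,\qquad W_{12}=-EG,
\end{equation}
where \(E\) is invertible and \(\|E\|\leqslant2\). In particular,
\(W_{12}\) is compact and \(\|W_{12}\|<1\).
\end{lem}
\begin{proof}
For \(x\in\mathcal D^+\) and \(y\in\mathcal H^-\) we have
\begin{equation}\label{eq:schur}
 u:=\col{x}{-R(it)(A_{21}x+y)}\in\mathcal D(A),\quad
 (JA+it)u=\col{(S+it)x-Gy}{y}.
\end{equation}
Taking \(y=0\) gives
\[
 \Im((S+it)x,x)=\Im((JA+it)u,u)\geqslant t\|u\|^2\geqslant t\|x\|^2.
\]
By continuity, \(\Im((S+it)x,x)\geqslant t\|x\|^2\) on all of
\(\mathcal H^+\). Hence the bounded operator \(S+it\) is invertible, and
\(E=2it(S+it)^{-1}\) is invertible with \(\|E\|\leqslant2\).

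Consequently \((S+it)\mathcal D^+\) is dense in \(\mathcal H^+\), and
by~\eqref{eq:schur} the range of \(JA+it\) is dense in \(\mathcal H\). Thus
\(J\overline A\) is maximal dissipative, and \(\|W\|\leqslant1\)
by~\eqref{eq:diss}. Finally, \eqref{eq:schur} shows that
\[
 2itP_+(J\overline A+it)^{-1}\col fy=E(f+Gy)
\]
on this dense range, hence everywhere. This proves~\eqref{eq:row}.
\end{proof}

\begin{lem}\label{lem:key}
Let \(V\) be an operator on \(\mathcal H\) with \(\|V\|<1\). There are
bounded operators \(K:\mathcal H^+\to\mathcal H^-\) and
\(Z:\mathcal H^+\to\mathcal H^+\) such that \(\|K\|\leqslant1\),
\(r(Z)\leqslant1\) and
\begin{equation}\label{eq:key}
 V\col{x}{KZx}=\col{Zx}{Kx},\qquad x\in\mathcal H^+.
\end{equation}
\end{lem}
\begin{proof}
Given \(x\in\mathcal H^+\), we look for square-summable sequences
\(x_k\in\mathcal H^+\), \(y_k\in\mathcal H^-\) with
\begin{equation}\label{eq:sys}
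 x_0=x,\qquad \col{x_{k+1}}{y_k}=V\col{x_k}{y_{k+1}},\qquad k=0,1,\dots
\end{equation}
The columns on the left list each unknown exactly once, and form a vector
\(\xi\in\ell^2(\mathcal H)\). Let \(\Theta\) be the contraction in
\(\ell^2(\mathcal H)\) that shifts the \(\mathcal H^+\)-components one
place to the right, inserting zero, and the \(\mathcal H^-\)-components one
place to the left. With \(V\) acting termwise, \eqref{eq:sys} reads
\[
 \xi=V\Theta\xi+(Vx,0,0,\dots).
\]
Since \(\|V\Theta\|<1\), there is a unique solution, and it depends
linearly and boundedly on \(x\). Define \(Zx=x_1\) and \(Kx=y_0\).

For each \(j\), the shifted sequences \(x_{j+k}\), \(y_{j+k}\)
solve~\eqref{eq:sys} with initial vector \(x_j\). By uniqueness,
\(x_{j+1}=Zx_j\) and \(y_j=Kx_j\). So the equation with \(k=0\)
is~\eqref{eq:key}. Moreover \(Z^kx=x_k\to0\) for every \(x\). By uniform
boundedness \(\sup_k\|Z^k\|<\infty\), whence \(r(Z)\leqslant1\). Finally,
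taking norms in~\eqref{eq:sys} gives
\[
 \|x_{k+1}\|^2-\|y_{k+1}\|^2\leqslant\|x_k\|^2-\|y_k\|^2.
\]
A nonincreasing sequence that tends to zero is nonnegative. For \(k=0\)
this says that \(\|Kx\|\leqslant\|x\|\).
\end{proof}

A bound on the spectral radius need not survive a strong limit. It does in
the following situation.

\begin{lem}\label{lem:spec}
Let \(Z_n=C_n+DM_n\) be operators on \(\mathcal H^+\), where
\(\|C_n\|\leqslant1\), \(\sup_n\|M_n\|<\infty\) and \(D\) is compact. If
\(r(Z_n)\leqslant1\) for all \(n\) and \(Z_n\to Z\) strongly, then
\(r(Z)\leqslant1\).
\end{lem}
\begin{proof}
Fix \(q>1\). Since \(D\) is compact, there is an orthoprojector \(P\) of
finite rank such that \(Q=1-P\) satisfies \(\|QZ_n\|\leqslant q\) for all
\(n\). The same bound then holds for \(Z_\infty:=Z\). For \(|z|<1/q\) and
\(n\leqslant\infty\),
\[
 1-zZ_n=\bigl(1-zPZ_n(1-zQZ_n)^{-1}\bigr)(1-zQZ_n).
\]
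The second factor is invertible. The first is block triangular in
\(P\mathcal H^+\oplus Q\mathcal H^+\), with the identity as its second
diagonal block. Therefore \(1-zZ_n\) is invertible if and only if
\[
 d_n(z):=\det\Bigl(1-\sum_{k\geqslant0}z^{k+1}
 PZ_n(QZ_n)^k\big|_{P\mathcal H^+}\Bigr)\ne0.
\]
The \(k\)-th coefficient of this series has norm at most
\(q^k\sup_n\|Z_n\|\). As \(n\to\infty\) it tends to the corresponding
coefficient for \(Z\) strongly, and hence in norm, because
\(P\mathcal H^+\) is finite-dimensional. Thus \(d_n\to d_\infty\) locally
uniformly in the disc \(|z|<1/q\). For finite \(n\) the holomorphic
functions \(d_n\) have no zeros there, and \(d_\infty(0)=1\). By Hurwitz's
theorem \(d_\infty\) has no zeros either. So \(r(Z)\leqslant q\), and
\(q>1\) was arbitrary.
\end{proof}

\section{Proof of Theorem}
Maximal dissipativity was proved in Lemma~\ref{lem:W}. We now
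solve~\eqref{eq:key} for \(V=W\) and read off the subspace from the
solution.

\textit{Step~1.} Apply Lemma~\ref{lem:key} to \(V=s_nW\), where
\(s_n=1-1/n\), and denote the resulting operators by \(K_n\), \(Z_n\). The
first row of~\eqref{eq:key} is
\begin{equation}\label{eq:Zn}
 Z_n=s_nW_{11}+W_{12}(s_nK_nZ_n),
\end{equation}
so \(\|Z_n\|\leqslant(1-\|W_{12}\|)^{-1}\). Pass to a subsequence along
which the bounded sequences \(K_n\) and \(K_nZ_n\) converge in the weak
operator topology. The limit \(K\) of \(K_n\) is a contraction. Since
\(W_{12}\) is compact, \eqref{eq:Zn} shows that \(Z_n\) converges strongly
to an operator \(Z\), and Lemma~\ref{lem:spec} gives \(r(Z)\leqslant1\).
Furthermore, \(K_nZ_nx=K_n(Z_n-Z)x+K_nZx\) tends weakly to \(KZx\). Taking
weak limits in~\eqref{eq:key}, we obtain
\begin{equation}\label{eq:lim}
 W\col{x}{KZx}=\col{Zx}{Kx},\qquad x\in\mathcal H^+.
\end{equation}

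\textit{Step~2.} By~\eqref{eq:row}, the first row of~\eqref{eq:lim} is
\(Z=1-E-EGKZ\), that is,
\[
 (1+EGK)(1-Z)=E(1+GK).
\]
Here \(E\) is invertible, \(\|GK\|<1\) and \(\|EGK\|<1\). Hence \(1-Z\) is
invertible.

For any \(v\in\mathcal H\), the vector
\(u=v-Wv=2it(J\overline A+it)^{-1}v\) belongs to
\(\mathcal D(\overline A)\), and \(\overline Au=itJ(v+Wv)\). Choosing
\(v=x+KZx\) and using~\eqref{eq:lim}, we find
\[
 u=\col{(1-Z)x}{-K(1-Z)x},\qquad
 \overline Au=it\col{(1+Z)x}{-K(1+Z)x}.
\]
As \(x\) runs through \(\mathcal H^+\), so does \((1-Z)x\). Thus \(u\) runs
through the whole graph \(\mathcal L\) of the contraction \(-K\), which is
a maximal nonnegative subspace. The two formulas show that
\(\mathcal L\subset\mathcal D(\overline A)\) and
\(\overline A\mathcal L\subset\mathcal L\). They also show that the
isomorphism \(P_+:\mathcal L\to\mathcal H^+\) carries
\(\overline A|_{\mathcal L}\) to the bounded operator
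\[
 T=it(1+Z)(1-Z)^{-1}.
\]
By the spectral mapping theorem, each point of the spectrum of \(T\) equals
\(it(1+z)/(1-z)\) for some \(z\ne1\) with \(|z|\leqslant1\). Its imaginary
part is \(t(1-|z|^2)/|1-z|^2\geqslant0\). The Theorem is proved.\qed

\end{document}
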